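# Exact multifractal random walks beyond infinite divisibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moments of a multifractal random walk are power laws of time, with a nonlinear exponent $\zeta(q)$. The known walks for which these power laws are exact over a continuum of scales have infinitely divisible exponents. We show that infinite divisibility is not needed, and we identify the condition that replaces it. A function is a limit of exact exponents if and only if it obeys two elementary bounds and is holomorphic in a strip, with $\operatorname{Re}\zeta(q+i\theta)\ge\zeta(q)$. In the sub-ballistic range, every function satisfying these conditions strictly is itself the exact exponent of a continuous, isotropic, mixing walk. For a discrete cascade, exactness is decided by the zeros of the Mellin transform of the multiplier. Concave cubic exponents and the binomial model are covered, although neither is infinitely divisible.

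# 1. Introduction

Anomalous diffusion is described by the growth of all the moments of the displacement. Schmitt and Seuront [1] measured the corresponding exponent $\zeta(q)$ on a three-dimensional copepod trajectory and found it nonlinear. They then proposed a stochastic integral designed to give $\zeta(q)=q/2-\Psi(q)$, where $\Psi$ comes from any infinitely divisible law.

To choose a model for such data, one needs to know which functions $\zeta$ are possible. It is commonly held that exact scaling over a continuum of scales forces infinite divisibility. We show that the true class is strictly larger, and we determine its closure.

Section 2 recalls previous constructions. Section 3 states the results and proves the necessary conditions. Sections 4 and 5 build two kinds of walks. Section 6 gives examples and a comparison with other work, and section 7 concludes.

# 2. Some previous multifractal constructions

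### *2.1. Characterizing the scaling of a walk*

A *walk* is a process $X(t)\in\mathbb R^d$, $t\in\mathbb R$, with stationary increments and $X(0)=0$. Angle brackets denote expectations. Fix a maximal order $0<Q<\infty$. We call a function $\zeta$ *exact* if some walk satisfies

$$\langle|X(\tau)|^q\rangle=C(q)\,\tau^{\zeta(q)},\qquad 0<C(q)<\infty,\tag{1}$$

for all $0<\tau\le1$ and $0<q\le Q$. This is the scaling law of [1] with an equality sign. It is also the form in which multifractality is defined in [2].

### *2.2. Infinitely divisible models*

The usual way to obtain (1) is to ask that $X(\lambda\,\cdot)\overset d=W_\lambda X$ on $[0,1]$, with an independent factor $W_\lambda>0$ for each $\lambda<1$. Then $\log W_\lambda$ is infinitely divisible [3–5], and

$$-\zeta''(q)=\sigma^2+\int x^2e^{qx}\,\nu(dx)\tag{2}$$

for a Lévy measure $\nu$. In particular $-\zeta''$ is log-convex.

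A lognormal walk of this kind was introduced in [6]. Compound Poisson and general infinitely divisible cascades followed [7,8], with sharp non-degeneracy and moment conditions in [9] and fractional walks in [10]. Grahovac [5] associated a multifractal process with every Lévy process, in general without stationary increments. The exact exponents obtained in these works all satisfy (2).

# 3. The exponents of exact walks

### *3.1. Main results*

**Theorem 1.** *Every exact exponent has the following properties on $(0,Q)$:*

*(R) $\zeta$ extends holomorphically to the strip $0<\operatorname{Re}z<Q$, and $\operatorname{Re}\zeta(q+i\theta)\ge\zeta(q)$ there;*

*(B) $0\le\zeta(q)\le\max(1,q)$.*

*A real function on $(0,Q)$ is a pointwise limit of exact exponents if and only if it satisfies (R) and (B). The approximating exponents can be realized by continuous isotropic walks in any dimension.*

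Condition (R) is the ridge property of analytic characteristic functions [11], applied to $e^{-\zeta}$. We call $\zeta$ *strictly ridge* if it is holomorphic in the vertical strip over an open interval containing $[0,Q]$, is real on that interval, vanishes at $0$, and satisfies throughout the strip

$$\operatorname{Re}\zeta(q+i\theta)-\zeta(q)\ge c\min(\theta^2,1),\qquad c>0.\tag{3}$$

Letting $\theta\to0$ gives $\zeta''\le-2c$.

**Theorem 2.** *Let $\zeta$ be strictly ridge, with $\zeta'(0)<1$ and $\zeta(Q)>0$. For every $d\ge1$, (1) holds for a continuous isotropic walk with mixing increments. Hence, for $0<\tau\le1$ and $0<q\le Q$, almost surely*

$$\lim_{T\to\infty}\frac1T\int_0^T|X(t+\tau)-X(t)|^q\,dt=C(q)\tau^{\zeta(q)}.$$

The third result concerns a discrete cascade with integer scale ratio $m\ge2$ and multiplier $W>0$. It allows equality in (R) and slopes $\zeta'(0)\ge1$.

**Theorem 3.** *Let $\zeta(q)=-\log_m\langle W^q\rangle$, the value $-\infty$ being allowed. Assume that $\langle(1+W^Q)\log^4W\rangle<\infty$, that $\zeta(Q)>0$, and that $\zeta<1$ on $(0,1]$. Then $\zeta$ is exact if and only if*

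$$\langle W^z\rangle\ne0\quad\text{for }0<\operatorname{Re}z<Q.\tag{4}$$

*Under (4), for every $d\ge1$ there is a continuous isotropic walk satisfying (1) and, more generally,*

$$\langle\mathcal F(X(\lambda\,\cdot))\rangle=\lambda^{\zeta(q)}\langle\mathcal F(X)\rangle,\qquad0<\lambda\le1,\tag{5}$$

*for every measurable $\mathcal F\ge0$ on $C([0,1],\mathbb R^d)$ that is positively homogeneous of degree $q\in(0,Q]$.*

### *3.2. Necessary conditions*

Assume (1). The function $M_\tau(z)=\langle|X(\tau)|^z\rangle$, with $0^z=0$, is holomorphic in the strip. Put $g_n=M_{e^{-1/n}}/M_1$. These functions are meromorphic, and $g_n^n=g_1$ on the real axis, hence everywhere. The order of any zero or pole of $g_1$ is therefore divisible by every $n$, so there are none.

Thus $-\log g_1$ extends $\zeta$ holomorphically, and $M_\tau=M_1\tau^\zeta$ in the strip. From $|M_\tau(q+i\theta)|\le M_\tau(q)$ we get

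$$|M_1(q+i\theta)|\,\tau^{\operatorname{Re}\zeta(q+i\theta)}\le M_1(q)\,\tau^{\zeta(q)}.$$

Letting $\tau\to0$ proves (R) away from the zeros of $M_1$, and then everywhere by continuity. In the setting of Theorem 3, the identity $\langle W^z\rangle=m^{-\zeta(z)}$ now shows that (4) is necessary.

By stationarity, $M_\tau(q)\le2^q(M_1(q)+M_{1-\tau}(q))$. This stays bounded as $\tau\to0$, so $\zeta\ge0$. Cutting $[0,1]$ into $n$ equal parts gives $M_1(q)\le n^{\max(1,q)}M_{1/n}(q)$, which completes (B).

Finally, let $\zeta_n$ satisfy (R) and (B) and converge pointwise on $(0,Q)$ to a real function. The functions $1/(1+\zeta_n)$ are bounded by $1$ in the strip. By the theorems of Vitali and Hurwitz, they converge locally uniformly to a function without zeros. So $\zeta_n$ converges locally uniformly, and its limit satisfies (R) and (B).

# 4. Mixing walks with a prescribed exponent

We first build, for each duration $\tau=e^{-s}$, a law with the required moments. We then realize these laws by joining Gaussian pieces at Poisson times. The effect of the junctions is cancelled in advance.

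### *4.1. A family of positive densities*

Let $\zeta$ be strictly ridge. Take $\delta>0$ so small that the closure of $J=(-\delta,Q+\delta)$ lies in the interval where (3) holds. For $K\ge1$ and $s\ge0$ set

$$\eta(z)=z^2+\frac1{\delta+z}-\frac1\delta+\frac1{Q+\delta-z}-\frac1{Q+\delta},\qquad\Phi=K\eta-s\zeta .$$

A *test function* is holomorphic near the closed strip over $\bar J$, is real on $\bar J$, and grows at most exponentially in this strip. The function $\zeta$ is one. Indeed, $\psi=\zeta+\text{const}$ has positive real part in a slightly wider strip, so the Schwarz lemma bounds $|\psi'/\psi|$.

For a test function $a$, define

$$f_a(s,x)=\frac1{2\pi}\int_{\mathbb R}a(q+i\theta)\,e^{\Phi(q+i\theta)-(q+i\theta)x}\,d\theta,\qquad f=f_1.\tag{6}$$

The integrand has Gaussian decay, so $f_a$ is real and does not depend on $q\in J$. The function $\Phi'$ increases from $-\infty$ to $+\infty$ on $J$. Let $q=q(s,x)$ be the solution of $\Phi'(q)=x$.

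**Lemma 1.** *As $K\to\infty$, uniformly in $s\ge0$ and $x\in\mathbb R$,*

$$f_a(s,x)=\frac{e^{\Phi(q)-qx}}{\sqrt{2\pi\Phi''(q)}}\,\big(a(q)+o(1)\big).\tag{7}$$

*Proof.* We use the saddle point method [12]. Put $\rho=\operatorname{dist}(q,\partial J)$, $\rho_0=\min(\rho,1)$ and $B=K\rho^{-3}+s$. With constants independent of $K,s,x$, we have $\Phi''(q)\asymp B$, and $|\Phi'''(q+i\theta)|\lesssim B/\rho$ for $|\theta|\le1$. By (3) and the form of $\eta$,

$$\operatorname{Re}\Phi(q+i\theta)-\Phi(q)\le-K\theta^2-\frac{K\theta^2}{\rho(\rho^2+\theta^2)}-cs\min(\theta^2,1)\le-K\theta^2-c'B\min(\theta^2,\rho_0^2).$$

Moreover $B\gtrsim K$ and $\rho\ge B^{-1/3}$, so $B\rho_0^2\ge B^{1/3}$ for large $K$.

In (6), factor out $e^{\Phi(q)-qx}$ and substitute $\theta=u/\sqrt{\Phi''(q)}$. The range $|\theta|>\rho_0$ contributes $O(\sqrt B\,e^{-c'B^{1/3}})$ to the integral in $u$. On the remaining range, the integrand is bounded by a fixed Gaussian function of $u$. Its exponent is $-u^2/2+O(|u|^3B^{-1/6})$, and $a(q+i\theta)-a(q)\to0$ uniformly for bounded $u$. This gives (7). ∎

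Thus $f>0$ for large $K$. Formula (6) bounds $f$ by a multiple of $e^{-qx}$ for every $q\in J$, and Fourier inversion gives

$$\int e^{qx}f(s,x)\,dx=e^{K\eta(q)-s\zeta(q)},\qquad q\in J.\tag{8}$$

In particular $f(s,\cdot)$ is a probability density. Let $F(s,\cdot)$ be its distribution function.

Write $[a]=f_a/f=a(q)+o(1)$. Since $\partial_sf_a=-f_{a\zeta}$ and $\partial_xf_a=-f_{az}$,

$$\partial_s[a]=[a][\zeta]-[a\zeta]=o(1),\qquad\partial_x[a]=[a][z]-[az]=o(1).$$

These derivatives are again polynomials in brackets. By the Leibniz rule, every partial derivative of $[a]$ of positive order is uniformly $o(1)$.

Now assume the hypotheses of Theorem 2, and put $H(z)=\zeta(z)/z$. By concavity, we can choose $\delta\le1/4$ and $\alpha>0$ with $3\alpha\le H\le1-3\alpha$ on $\bar J$. Then $\zeta\ge-1/4$ on $J$. Since $\partial_sf=\partial_xf_H$, we have $\partial_sF=f_H$.

Let $\kappa>0$ be a small number, depending only on $\alpha$, to be chosen in section 4.3. Fix $K$ so large that:

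- $2\alpha\le[H]\le1-2\alpha$, and the partial derivatives of $[H]$ of orders 1 to 3 are at most $\kappa$ in modulus;
- $\partial_s\log f=-[\zeta]\le1/2$;
- $|\partial_x\log f+q(s,x)|\le\delta/4$;
- the error in (7) for $a=1$ is at most $1/2$ in modulus.

From here on, implicit constants may depend on $K$. We shall need the bound

$$e^{-s}\min(F,1-F)\lesssim f.\tag{9}$$

If $|q|\le\delta/2$, Markov's inequality and (7) give $\min(F,1-F)\le e^{\Phi(q)-qx}\lesssim\sqrt{1+s}\,f$. If $q\ge\delta/2$, then $\log f$ has slope at most $-\delta/4$ to the right of $x$, so $1-F\le4f/\delta$. The case $q\le-\delta/2$ is symmetric.

### *4.2. Cancelling the effect of the junctions*

For functions of $(s,x)$ define

$$(g\star\tilde g)(s,x)=e^{-s}\int_0^1\!\!\int_0^1g\big(s-\log t,\,x+\tfrac12\log y\big)\,\tilde g\big(s-\log(1-t),\,x+\tfrac12\log(1-y)\big)\frac{dt\,dy}{2y(1-y)}.$$

Here $e^{2x}$ stands for a variance attached to the duration $e^{-s}$. The operation adds two independent variances, and integrates over all ways of splitting the duration in two.

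We claim that $f\star f\lesssim e^{-s}f$. By symmetry, it is enough to consider $y\le1/2$. The bounds on the derivatives of $\log f$ show that the second factor is $\lesssim(1-t)^{-1/2}f(s,x)$. The integral of the first factor in $y$ is at most $2$, because $f$ is a probability density. The claim follows.

Consider the Banach space of $C^4$ functions on $[0,\infty)\times\mathbb R$ with norm

$$\|g\|=\max_{i+k\le4}\ \sup\,|\partial_s^i\partial_x^kg|/f .$$

Lemma 1 gives $\|f\|<\infty$. Differentiating under the integral sign and using the claim, we obtain

$$|\partial_s^i\partial_x^k(g\star f)|\lesssim\|g\|\,e^{-s}f,\qquad i+k\le4.$$

For small $\varepsilon\in(0,1)$, a Neumann series therefore gives a solution $g$ of

$$f=g+\varepsilon\,g\star f,\tag{10}$$

and the derivatives of $g-f$ up to order 4 are $O(\varepsilon e^{-s}f)$.

Let $\mu(\tau)=\int g(-\log\tau,x)\,dx$. Integrating (10) gives $1=\mu(\tau)+\varepsilon\int_0^\tau\mu$, so $\mu(\tau)=e^{-\varepsilon\tau}$. For small $\varepsilon$, it follows that

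$$p=e^{\varepsilon\tau}g=f+r$$

is a positive probability density in $x$. The remainder satisfies $\int r\,dx=0$, and its derivatives up to order 4 are $O(\varepsilon e^{-s}f)$.

Let $P$ be the distribution function of $p$. Then $\partial_sP=f_H+j$, where

$$j=\int_{-\infty}^x\partial_sr=-\int_x^\infty\partial_sr .$$

The derivatives of $j$ up to order 3 are $O(\varepsilon f)$. For pure $s$-derivatives, including $j$ itself, this follows from (9). For the others it follows from $\partial_xj=\partial_sr$. Hence the function

$$v=\frac{\partial_sP}{p}=\frac{[H]+j/f}{1+r/f}$$

differs from $[H]$ by $O(\varepsilon)$, and so do their derivatives up to order 3. Fix $\varepsilon$ so small that $\alpha\le v\le1-\alpha$ and that the derivatives of $v$ of orders 1 to 3 are at most $2\kappa$ in modulus.

### *4.3. The Gaussian pieces*

In this subsection, $O(\kappa)$ has a constant depending only on $\alpha$. For $0<u<1$, define the quantile curve $x_u$ by $P(s,x_u(s))=u$. It solves $x_u'=-v(s,x_u)$. Thus $-x_u'\in[\alpha,1-\alpha]$, and the derivatives of $x_u$ of orders 2 to 4 are $O(\kappa)$.

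Fix a smooth cutoff $\chi$ with values in $[0,1]$, equal to $0$ for $s\le0$ and to $1$ for $s\ge1$. Define $y_u$ on $\mathbb R$ by $y_u(1)=x_u(1)$ and $y_u'=\chi x_u'+(1-\chi)x_u'(1)$. It obeys the same bounds as $x_u$, and equals $x_u$ for $s\ge1$. For $\tau>0$ put

$$V_u(\tau)=e^{2y_u(-\log\tau)},\qquad w(\tau)=V_u'(\tau)/\tau,\qquad h=-y_u'(-\log\tau).$$

Then $w=2hV_u\tau^{-2}>0$, and differentiation gives

$$\frac{\tau^kw^{(k)}}{w}=\prod_{i=2}^{k+1}(2h-i)+O(\kappa),\qquad k=1,2,3.$$

Each factor is at most $-2\alpha$, so we can choose $\kappa$ to make $w'''<0$. Also $w=O(\tau^{-2\alpha})$ at infinity. Three integrations by parts now give

$$w(\tau)=\tfrac12\int_\tau^\infty(\ell-\tau)^2|w'''(\ell)|\,d\ell .$$

Since $V_u(0+)=0$, one more integration gives

$$V_u(\tau)=\frac1{24}\int_0^\infty\ell^4|w'''(\ell)|\,\big(1-\varphi(\tau/\ell)\big)\,d\ell,\qquad\varphi(t)=(1-|t|)_+^3(1+3|t|).$$

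The function $\varphi$ is positive definite on $\mathbb R$ [13]; this is an argument of Pólya type, as in [14]. So $V_u(|\tau|)$ is the increment variance of a centered Gaussian process with stationary increments. This process has a continuous version, because $V_u(\tau)\le V_u(1)\tau^{2\alpha}$ for $\tau\le1$.

Cut the time axis at the points of a Poisson process of rate $\varepsilon$. Independently on each interval, draw $u$ uniformly and let the coordinates of $X$ move as $d$ independent copies of the corresponding Gaussian process. Join the pieces continuously, with $X(0)=0$. This defines a continuous isotropic walk.

Given that a Poisson point falls in $(0,D)$, the increments before time $0$ and after time $D$ are independent and keep their unconditional laws. This event has probability $1-e^{-\varepsilon D}$, so the increments are mixing.

Given the Poisson points and the labels $u$, the vector $X(\tau)$ is Gaussian with covariance $\Sigma\,\mathrm{Id}$, where $\Sigma$ is the sum of the variances of the pieces. Let $n(s,\cdot)$ be the density of $\frac12\log\Sigma$. For $s\ge1$ and uniform $u$, the variable $y_u(s)$ has density $p(s,\cdot)$. Conditioning on the first Poisson point therefore gives $n=g+\varepsilon g\star n$ for $s\ge1$.

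By (10), $f-n=\varepsilon g\star(f-n)$. The right side contracts the norm $\sup_{s\ge1}\int|\cdot|\,dx$ by a factor at most $\varepsilon$, so $n=f$. With $\mathcal N$ a standard Gaussian vector, (8) yields

$$\langle|X(\tau)|^q\rangle=\langle|\mathcal N|^q\rangle\,e^{K\eta(q)}\,\tau^{\zeta(q)},\qquad\tau\le1/e .$$

A change of time unit gives (1), and Birkhoff's theorem gives the time averages. This proves Theorem 2.

# 5. Exact walks from discrete cascades

We now assume the hypotheses of Theorem 3 together with (4), and use fresh notation. We take $d\ge2$; for $d=1$, keep one coordinate of the planar walk.

Let $b=m^n$ with $n$ large, and let $W_b$ be a product of $n$ independent copies of $W$. Then $\langle W_b^q\rangle=b^{-\zeta(q)}$. A *frame* is a random matrix distributed as $W_bO$, where $O$ is independent of $W_b$ and uniform on the orthogonal group. Let $e_1,e_2$ be the first two basis vectors.

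### *5.1. A generator*

**Lemma 2.** *For large $n$, there are random similarity matrices $G_1,\dots,G_b$ such that:*

*(a) $\sum_jG_je_1=e_1$;*

*(b) each $\|G_j\|$ has the law of $W_b$, and $\|G_1\|=\|G_b\|$;*

*(c) $G_j$ and $G_{j+1}$ are independent, and at least one of them is a frame;*

*(d) $\Gamma=\max_j\|G_j\|$ satisfies $\langle\log\Gamma\rangle<0$.*

*Proof.* Put $h=-\langle\log_mW\rangle$. Jensen's inequality gives $\zeta(q)\le qh$ for all real $q$, so $h>0$. Let $I(a)=\sup_{q\in\mathbb R}(\zeta(q)-qa)\ge0$. We first find $a\in(0,h]$ with $a+I(a)<1$.

By Fatou's lemma, $\zeta$ is upper semicontinuous, so $\mu=\max_{[0,1]}\zeta<1$. There are two cases.

- If $\zeta\le\mu$ on $[0,\infty)$, then $I(a)\le\mu$ for $0<a\le h$, and any small $a$ will do.
- Otherwise $\zeta$ exceeds $\mu$ at some point beyond $1$. By concavity, $a=\zeta'(1)$ lies in $(0,h]$, and $a+I(a)=\zeta(1)<1$.

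Choose $\gamma\in(0,a)$ with $a+I(a)+3\gamma<1$, and put $E=(b^{-a-\gamma},b^{-a+\gamma})$. We use the lower bound in Cramér's theorem, which holds for the empirical mean of any real independent, identically distributed sequence [15, Theorem 2.2.3]. For large $n$ it gives $\mathbb P(W_b\in E)\ge b^{-I(a)-\gamma}$.

Let $N$ be the number of even indices in $\{2,\dots,b-1\}$, and let $\ell$ be the least even integer not smaller than $b^{a+\gamma}$. Then $\ell/N=o(\mathbb P(W_b\in E))$. For large $n$ we can therefore write

$$\operatorname{law}(W_b)=\frac\ell N\operatorname{law}(x)+\Big(1-\frac\ell N\Big)\operatorname{law}(y),$$

with $x\in E$ and $\operatorname{law}(y)\le2\operatorname{law}(W_b)$. Note that $\ell x\ge1$.

Take $x$, $y$ and two frames $A,A'$, all independent. The rotations below act in the plane $(e_1,e_2)$.

- Set $G_1=A$ and $G_b=-A$.
- At the odd indices in $\{3,\dots,b-1\}$, put $A'$ multiplied on the right by rotations through equally spaced angles.
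- At the even indices in $\{2,\dots,b-1\}$, put the following $N$ matrices in an independent, uniformly random order. There are $\ell$ matrices equal to $x$ times a rotation through $\pm\arccos(1/(\ell x))$, half with each sign. The other $N-\ell$ equal $y$ times rotations through equally spaced angles.

Applied to $e_1$, the $\ell$ matrices of norm $x$ add up to $e_1$, and each other group adds up to zero. This proves (a). Properties (b) and (c) hold by construction. Finally,

$$\langle\log\Gamma\rangle\le(\gamma-a)\log b+4\big\langle\log^+(b^{a-\gamma}W_b)\big\rangle .$$

The last term is $o(\log b)$, because $-\log_bW_b\to h\ge a$ in $L^1$. This proves (d). ∎

### *5.2. Discrete dilation invariance*

Take independent copies $G^1,G^2,\dots$ of the generator, one per generation. Define a curve $Z$ on $[0,1]$ with $Z(0)=0$ as follows. On the $b$-adic interval with address $(j_1,\dots,j_k)\in\{1,\dots,b\}^k$, its increment is $G^1_{j_1}\cdots G^k_{j_k}e_1$. These prescriptions are consistent by (a).

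Since $b\Gamma\ge1$, the polygonal approximations of orders $k$ and $k+1$ differ by at most $2b\,\Gamma_1\cdots\Gamma_{k+1}$. By (d) and the strong law of large numbers, they converge uniformly. So $Z$ is continuous.

For a fixed $t$ with address $(j_1,j_2,\dots)$,

$$Z(t)=\sum_{k\ge0}G^1_{j_1}\cdots G^k_{j_k}\sum_{j<j_{k+1}}G^{k+1}_je_1 .$$

By (b), the term of index $k$ has $Q$-th moment at most $b^{Q+1}b^{-(k+1)\zeta(Q)}$. Since $\zeta(Q)>0$, it follows that $\sup_t\langle|Z(t)|^Q\rangle<\infty$.

Take independent frames $A_i$, $i\in\mathbb Z$, independent of $Z$. Define $Y$ by $Y(0)=0$ and $Y(i+t)-Y(i)=A_iZ(t)$ for $0\le t\le1$. With an independent uniform $U\in[0,1]$, put

$$Y_v(t)=Y(U+b^{-v}t)-Y(U),\qquad v\ge0.$$

Each $Y_v$ is a continuous isotropic walk, because the law of the increments of $Y$ is invariant under integer shifts. We claim that, with an independent factor $W_b$,

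$$Y_{v+1}\overset d=W_bY_v\quad\text{on }[0,1].\tag{11}$$

Consider two consecutive $b$-adic intervals of length $1/b$. On each, $Y$ is a linear image of the same copy $Z'$ of $Z$, built from $G^2,G^3,\dots$. The two matrices are independent of $Z'$, and they are either

$$(A_iG^1_j,\ A_iG^1_{j+1})\qquad\text{or}\qquad(A_iG^1_b,\ A_{i+1}G^1_1).$$

Both pairs have the law of $W_b(A_0,A_1)$. For the first pair, (b) and (c) make the two orientations independent and uniform, and the common factor is $\|A_i\|$. For the second pair, the common factor is $\|G_1^1\|=\|G_b^1\|$.

So, on these two intervals and with time multiplied by $b$, the increments of $Y$ have the law of those of $W_bY$ on $[0,2]$. The window $[U,U+b^{-v-1}]$ lies in two such intervals, and the fractional part of $bU$ is uniform and independent of its integer part. This proves (11).

### *5.3. Continuous dilation invariance*

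The remaining step uses fractional powers of $M(z)=\langle W^z\rangle$. These need not be Mellin transforms of probability laws, but they become so after one common smoothing. The idea is related to the convolution quotients of [16].

**Lemma 3.** *There are a finite positive function $D$ and positive variables $R_r$, $4\le r\le4+n$, with $\langle R_r^q\rangle=D(q)M(q)^r$ for $0\le q\le Q$.*

*Proof.* By (4), $L_r(z)=M(z)^re^{z^2}$ is holomorphic in the open strip. The moment assumption bounds $M$ and its first four derivatives there. Since $r\ge4$, the function $L_r$ and its first four derivatives are $O(e^{-\theta^2/2})$ at $z=q+i\theta$, uniformly in $q$ and $r$.

Put $k_r(y)=(2\pi)^{-1}\int L_r(q+i\theta)e^{-(q+i\theta)y}d\theta$. This function is real and independent of $q\in(0,Q)$. Integrating by parts four times, and letting $q$ tend to $0$ or $Q$, gives

$$|k_r(y)|\lesssim(1+|y|)^{-4}\min(1,e^{-Qy}).$$

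Hence $\int e^{qy}k_r(y)\,dy=L_r(q)$ on the closed interval $[0,Q]$. These values are bounded below by a positive constant.

For $T\ge1$ let $\omega(x)=(1+x^2/T^2)^{-1}(1+e^{x/T})^{-TQ}$. Then

$$\frac{\omega(x-y)}{\omega(x)}\le(1+|y|)^2\max(1,e^{Qy}).$$

Put $q(x)=Q/(1+e^{-x/T})$. As $T\to\infty$, the difference between this ratio and $e^{q(x)y}$ tends to zero, uniformly in $x$ and locally uniformly in $y$. The two bounds give an integrable majorant, so

$$(\omega*k_r)(x)/\omega(x)=L_r(q(x))+o(1)$$

uniformly in $x$ and $r$. Thus $\omega*k_r>0$ for large $T$. Since $L_r(0)=1$, we can give $\log R_r$ the density $\omega*k_r/\int\omega$. The lemma follows, with $D(q)=e^{q^2}\int e^{qx}\omega\,dx/\int\omega\,dx$. ∎

Let $V$ be uniform on $[0,1]$. Given $V=v$, let $R$ have the law of $R_{4+n(1-v)}$. Then $\langle R^q\mid V=v\rangle=D_1(q)b^{v\zeta(q)}$, where $D_1=DM^{4+n}$. Take $(V,R)$ independent of $(Y,U)$, and set

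$$X=R\,Y_V .$$

This is a continuous isotropic walk. For $\mathcal F$ as in Theorem 3, the function $\phi(v)=b^{v\zeta(q)}\langle\mathcal F(Y_v)\rangle$ has period 1, by (11). With $\lambda=b^{-\sigma}$,

$$\langle\mathcal F(X(\lambda\,\cdot))\rangle=D_1(q)\,\lambda^{\zeta(q)}\int_0^1\phi(v+\sigma)\,dv .$$

The integral does not depend on $\sigma$, which proves (5).

For $\mathcal F(X)=|X(1)|^q$, the integral is finite by the moment bound on $Z$. If it vanished, (5), stationarity and continuity would make $X$ identically zero. This is impossible, since $Y(1)=A_0e_1\ne0$. So (1) holds, and Theorem 3 is proved.

### *5.4. End of the proof of Theorem 1*

Let $\zeta$ satisfy (R) and (B). For small $a>0$ set

$$\zeta_a(z)=\frac{\zeta\big(a+(1-2a/Q)z\big)-\zeta(a)e^{-z/a}+az}{1+3a}.$$

This function is holomorphic in the strip over an open interval containing $[0,Q]$. It vanishes at $0$, and it satisfies the inequality in (R) because $\zeta(a)\ge0$. It tends to $\zeta$ on $(0,Q)$ as $a\to0$. By (B),

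$$\zeta_a(Q)\ge\frac{aQ-e^{-Q/a}}{1+3a}>0,\qquad\zeta_a\le\frac{1+2a}{1+3a}<1\ \text{ on }[0,\min(1,Q)].$$

Choose $\delta$ as in section 4.1, so small that also $\zeta_a<1$ on $[0,\min(1,Q+\delta)]$. Put $\hat\zeta=\zeta_a-\varepsilon z^2-\varepsilon\eta$. The function $\eta$ is bounded below on $J$. So, for small $\varepsilon>0$, we have $\hat\zeta(Q)>0$, $\hat\zeta<1$ on $(0,1]\cap J$, and $|\hat\zeta-\zeta_a|\le a$ on $[0,Q]$.

The function $\zeta_a-\varepsilon z^2$ is strictly ridge. Apply Lemma 1 and (8) to it with $s=\log m$ and $K=\varepsilon s$, for a large integer $m$. We obtain a variable $W>0$ with $\langle W^z\rangle=m^{-\hat\zeta(z)}$ in the strip over $J$. This transform has no zeros, and the moments of $W$ of order at least $Q+\delta$ are infinite.

All the hypotheses of Theorem 3 hold, so $\hat\zeta$ is the exact exponent of a continuous isotropic walk. Letting $a\to0$ completes the proof.

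# 6. Discussion

### *6.1. Examples*

*Cubic exponents.* For a real cubic polynomial,

$$\operatorname{Re}\zeta(q+i\theta)-\zeta(q)=-\tfrac12\zeta''(q)\theta^2 .$$

By Theorem 2, every cubic with $\zeta(0)=0$, $\zeta'(0)<1$, $\zeta(Q)>0$ and $\zeta''<0$ on $[0,Q]$ is the exact exponent of a mixing walk. This covers the copepod fit $0.525q-0.028q^2$ of [1] for any $Q<18.75$, together with all its small cubic corrections.

If the cubic coefficient is nonzero, $-\zeta''$ is strictly log-concave, so (2) fails. Such an exponent is not even a limit of exact infinitely divisible exponents. Indeed, by section 3.2 second derivatives converge along such limits, and log-convexity is preserved.

*Two-valued cascades.* Let $W$ equal $w_1$ with probability $\pi_1$ and $w_2<w_1$ with probability $\pi_2=1-\pi_1$. The zeros of $\langle W^z\rangle$ lie on the vertical line through

$$q_*=\frac{\log(\pi_2/\pi_1)}{\log(w_1/w_2)}.$$

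Under the bounds of Theorem 3, the exponent is therefore exact if and only if $q_*\notin(0,Q)$. The binomial model of Meneveau and Sreenivasan [17],

$$\zeta(q)=1-\log_2\big(p^{q/3}+(1-p)^{q/3}\big),\qquad 0<p<1,\ p\ne\tfrac12,$$

has $q_*=0$. It is exact for every $Q$, in the strong sense (5). Here too $-\zeta''$ is strictly log-concave. So even (5) does not imply the existence of random factors $W_\lambda$ for all $\lambda$.

*Excluded exponents.* Concavity is not enough. The bilinear exponents of strong anomalous diffusion [18] are not limits of exact exponents on a range containing their corner. Nor is a quartic polynomial with negative leading coefficient, since it violates (R) for large $\theta$.

### *6.2. Comparison with other proposals*

There is no conflict with [3–5]. Those arguments assume that the ratio of the moments at two scales is the moment function of a positive variable. Equation (1) asks this only of the product $C(q)\tau^{\zeta(q)}$, and our constructions use the freedom in $C$.

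The closest work we know is that of Hamzehloo [19], which treats families of random variables, one for each scale. It shows that exact power laws force $\zeta$ to be real-analytic. It also shows that, for amplitudes in $[0,1]$ and $C\equiv1$, the possible exponents are the Bernstein functions, which are infinitely divisible. Our results allow an arbitrary prefactor and require all scales to come from one process with stationary increments.

Several ingredients have precedents. Letac, Malouche and Maurer [20] studied when real powers of a Bernoulli law become positive after convolution with a negative binomial law. Absence of zeros characterizes the quasi-infinitely divisible laws on the integers [21]. The curve $Z$ is a variant of the conservative complex cascades of [22]. Properties (b) and (c) of Lemma 2 are what remove the dependence on position in the grid.

# 7. Concluding remarks

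We have determined the closure of the set of exponents that a walk with stationary increments can display exactly. It is described by the ridge inequality and the bounds (B), and it is strictly larger than the infinitely divisible family used in [1] and developed in [5–10]. In the sub-ballistic range, which contains the copepod data, every strictly ridge exponent with $\zeta(Q)>0$ is obtained from time averages along one continuous three-dimensional trajectory. An exact nonlinear scaling law is therefore not, by itself, evidence of an infinitely divisible cascade.

Some questions remain open. Outside Theorems 2 and 3, a function satisfying (R) and (B) is shown only to be a limit of exact exponents. The walks of Theorem 3 have globally chosen random parameters, and we do not claim that they are ergodic. The mixing time in Theorem 2 may be much longer than the scaling range. Finally, our results concern moments, and we have not studied the singularity spectra of the paths.
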